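\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Local embeddings, finite actions and intermediate systolic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\maketitle

\begin{abstract}
The systolic growth of a finitely generated group records the least index of a subgroup containing no nontrivial element of length at most $n$. We exhibit a residually finite group whose systolic growth is superpolynomial, but is at most $\exp(n^{0.768})$ for infinitely many $n$. This comes from matching upper and lower estimates for all of Grigorchuk's groups $G_{\omega}$ of intermediate growth: the systolic growth is exponential exactly when the constant runs in $\omega$ have bounded length. By contrast, the LEF growth and the full residual finiteness growth of $G_{\omega}$ are always exponential, with constants independent of $\omega$. This solves a problem of Bradford. The same tools determine the LEF growth of some new wreath products.
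\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finitely generated group, and let $\gamma_{\Gamma}(n)$ be the size of its ball $B(n)$ of radius $n$. One may ask how large a finite object must be in order to reproduce this ball. If the object is a finite quotient of $\Gamma$, the answer is the \emph{full residual finiteness growth} $\mathcal{R}_{\Gamma}(n)$. If it is any finite group into which $B(n)$ locally embeds, the answer is the \emph{LEF growth} $\mathcal{L}_{\Gamma}(n)$ \cite{ArzChe,Brad}. If it is a finite $\Gamma$-set, we obtain Gromov's \emph{systolic growth} \cite{Grom}:
\[
\Sigma_{\Gamma}(n)=\min\{[\Gamma:H] : H\cap B(n)=\{1\}\}.
\]
Requiring every conjugate of $H$ to avoid $B(n)\setminus\{1\}$ gives the \emph{uniform systolic growth} $\Sigma^u_{\Gamma}(n)$. All of these dominate the word growth, up to rescaling.

Each of the four functions raises a version of Milnor's question: can it be neither polynomial nor exponential? For linear groups it cannot, by work of Bou-Rabee and Cornulier \cite{BoRaCor}; see \cite{Corn} for systolic growth in nilpotent groups. For the first Grigorchuk group, detecting even a single element of length $n$ can require a quotient of exponential order \cite{BoRa}, and there are related bounds for other branch groups \cite{BoRaMyr}. Bradford asks whether there is a group for which $\mathcal{L}_{\Gamma}$ is not polynomially bounded and $\mathcal{L}_{\Gamma}(n)\nsucceq\exp(n)$ (\cite{Brad} Question 7.3). He proposes the groups $G_{\omega}$ of \cite{Grig} as a test case, and asks for their LEF growth (\cite{Brad} Problem 7.4). We show that for the two systolic functions the answer is yes. We know of no earlier example.

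\begin{thm}\label{MainThm}
There is a $4$-generated residually finite group $\Gamma$ of superpolynomial word growth such that, for infinitely many $n$,
\[
\Sigma_{\Gamma}(n)\leq\Sigma^u_{\Gamma}(n)\leq\exp(n^{0.768}).
\]
In particular, neither function is polynomially bounded, and neither dominates $\exp(n)$.
\end{thm}

The group is one of the $G_{\omega}$, and we can in fact estimate the systolic growth of all of them at every scale. Throughout, $\omega=(x_0,x_1,\ldots)$ is a sequence in three letters which is not eventually constant. A \emph{run} is a maximal block of equal consecutive letters. For $j\geq0$, let $k(j)$ be the first position of the run containing position $j$, and put
\[
\beta_{\omega}(j)=2^{k(j)}\big(j-k(j)+1\big).
\]
Our lower bound holds for a function $\Sigma^{\loc}_{\Gamma}\leq\Sigma_{\Gamma}$, in which the group is only required to act locally (Definition \ref{LocDefn}). Logarithms are to base $2$.

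\begin{thm}\label{SystThm}
Let $\Gamma=G_{\omega}$, with its standard generators. For all $j\geq0$:
\begin{itemize}
\item[(i)] $\log\Sigma^u_{\Gamma}(2^j)\leq\log\gamma_{\Gamma}(2^j)+5\beta_{\omega}(j)$;
\item[(ii)] $\log\Sigma^{\loc}_{\Gamma}(2^{j+8})\geq\max\{\log\gamma_{\Gamma}(2^j),\beta_{\omega}(j)/6\}$.
\end{itemize}
\end{thm}

\begin{coroll}\label{RunsCoroll}
Let $\Gamma=G_{\omega}$, and let $\Sigma$ be any of $\Sigma^{\loc}_{\Gamma}$, $\Sigma_{\Gamma}$, $\Sigma^u_{\Gamma}$.
\begin{itemize}
\item[(i)] If the runs of $\omega$ have bounded length, then $\Sigma(n)\approx\exp(n)$. Otherwise $\Sigma(n)\nsucceq\exp(n)$.
\item[(ii)] If the lengths of the runs tend to infinity, then for every $\epsilon>0$ the set of $j$ with $\log\Sigma(2^j)\geq\epsilon2^j$ has density zero.
\item[(iii)] For suitable $\omega$, we have $\Sigma(n)\leq\gamma_{\Gamma}(n)^{1+o(1)}$ along an infinite sequence of $n$.
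\item[(iv)] For every $\omega$, we have $\limsup_n n^{-1}\log\Sigma(n)>0$.
\end{itemize}
\end{coroll}

A random sequence has unbounded runs, so almost every $G_{\omega}$ has superpolynomial, non-exponential systolic growth. Approximation by finite \emph{groups} behaves quite differently: it does not see $\omega$ at all. The next result solves Problem 7.4 of \cite{Brad}.

\begin{thm}\label{LEFThm}
For every $\omega$ and all $n\geq256$,
\[
2^{n/1024}\leq\mathcal{L}_{G_{\omega}}(n)\leq\mathcal{R}_{G_{\omega}}(n)\leq2^{16n}.
\]
\end{thm}

Thus the group of Theorem \ref{MainThm} has, for infinitely many $n$, a Schreier graph on at most $\exp(n^{0.768})$ vertices which agrees with the Cayley graph around every vertex up to radius about $n/2$. A finite marked Cayley graph with this property needs exponentially many vertices. In particular, $\mathcal{R}_{\Gamma}$ need not be bounded by any polynomial in $\Sigma^u_{\Gamma}$, even after rescaling.

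Two limitations should be made clear. We do not settle Question 7.3 of \cite{Brad} for LEF growth itself: Theorem \ref{LEFThm} shows only that no group containing a $G_{\omega}$ is an example. Also, our examples are intermediate in the sense of that question, which does not require a subexponential bound at all scales. By Corollary \ref{RunsCoroll} (iv), no $G_{\omega}$ satisfies such a bound.

Small finite actions also feed back into LEF growth. Problem 7.1 of \cite{Brad} asks for the exact LEF growth of some wreath products $\Delta\wr\Gamma$ in which $\mathcal{L}_{\Gamma}\not\approx\gamma_{\Gamma}$, or $\Delta$ is infinite, or $\Delta$ has nontrivial centre. The following gives examples of all three kinds.

\begin{thm}\label{WPThm}
Let $\mathbb{H}$ be the integral Heisenberg group. Then $\mathcal{L}_{\Delta\wr\mathbb{H}}(n)\approx\exp(n^4)$ for every finite nonabelian group $\Delta$, and $\mathcal{L}_{F_2\wr\mathbb{H}}(n)\approx\exp(n^5)$ for the free group $F_2$.
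\end{thm}

The proofs are elementary. At the scale of a long run, the ball of $G_{\omega}$ embeds in a finite quotient in which an abelian normal subgroup has very small index. A random subgroup of that abelian group avoids the ball, as in the Gilbert--Varshamov bound for linear codes. The use of long runs to make invariants of $G_{\omega}$ oscillate goes back to Grigorchuk \cite{Grig}. The lower bounds come from many commuting nonabelian subgroups with short generators. For LEF growth this is the idea of \cite{Brad} Theorem 3.4; for actions it needs a further argument. We produce these subgroups using substitutions of the kind introduced by Lys\"enok \cite{Lys}. The exponent in Theorem \ref{MainThm} comes from Bartholdi's weights \cite{Bart}.

Section \ref{PrelimSect} contains definitions and basic facts about $G_{\omega}$. Upper bounds are proved in Section \ref{UBSect} and lower bounds in Section \ref{LBSect}. In Section \ref{ExSect} we deduce Theorem \ref{MainThm} and Corollary \ref{RunsCoroll}. Section \ref{WPSect} treats wreath products, and we close with two questions.

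\subsection*{Basic notation and terminology}

Groups act on the right. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$, and $\langle\langle g\rangle\rangle$ is the normal closure of $g$. For nondecreasing functions on the positive integers, $f_1\preceq f_2$ means that there is an integer $C$ with $f_1(n)\leq f_2(Cn)$ for all $n$. We write $f_1\approx f_2$ if also $f_2\preceq f_1$. Up to $\approx$, none of our growth functions depends on the generating set.

\section{Preliminaries}\label{PrelimSect}

\subsection{Definitions and first properties}

A map $\pi:B(n)\to Q$ to a group is a \emph{partial homomorphism} if $\pi(gh)=\pi(g)\pi(h)$ whenever $g,h,gh\in B(n)$. An injective partial homomorphism is a \emph{local embedding}. By definition, $\mathcal{L}_{\Gamma}(n)$ is the least order of a group into which $B(n)$ locally embeds, and $\mathcal{R}_{\Gamma}(n)$ is the least order of a quotient of $\Gamma$ into which $B(n)$ injects.

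A partial homomorphism preserves the identity and inverses. It also satisfies
\begin{equation}\label{ProdEqn}
\pi(g_1\cdots g_r)=\pi(g_1)\cdots\pi(g_r)\quad\text{whenever } g_1,\ldots,g_r\in B(\ell)\text{ and }r\ell\leq n.
\end{equation}

\begin{defn}\label{LocDefn}
The \emph{local systolic growth} $\Sigma^{\loc}_{\Gamma}(n)$ is the least size of a set $X$ admitting a partial homomorphism $\pi:B(n)\to\Sym(X)$ and a point $o\in X$ such that $o\,\pi(g)\neq o$ for all $g\in B(n)\setminus\{1\}$.
\end{defn}

In this situation $g\mapsto o\,\pi(g)$ is injective on $B(\lfloor n/2\rfloor)$. Considering also actions on cosets, we have
\begin{equation}\label{ChainEqn}
\gamma_{\Gamma}(\lfloor n/2\rfloor)\leq\Sigma^{\loc}_{\Gamma}(n)\leq\Sigma_{\Gamma}(n)\leq\Sigma^u_{\Gamma}(n)\leq\mathcal{R}_{\Gamma}(n),
\qquad\mathcal{L}_{\Gamma}(n)\leq\mathcal{R}_{\Gamma}(n).
\end{equation}

\subsection{Grigorchuk's groups}

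Let $V=\{1,b,c,d\}$ be the Klein four-group, let $\langle a\rangle$ have order $2$, and let $F=\langle a\rangle*V$. A reduced word in $F$ alternates between $a$ and letters from $\{b,c,d\}$. Its length is denoted $|w|$.

We take the terms $x_i$ of $\omega$ to lie in $\{b,c,d\}$; the letters $d,c,b$ correspond to the symbols $0,1,2$ of \cite{Grig}. Let $\varepsilon_i:V\to\langle a\rangle$ be the epimorphism with kernel $\langle x_i\rangle$. Define $\psi_i:F\to(F\times F)\rtimes\langle\tau\rangle$, where $\tau$ exchanges the factors, by
\[
\psi_i(a)=\tau,\qquad\psi_i(v)=(\varepsilon_i(v),v)\quad(v\in V).
\]
Applying $\psi_i,\psi_{i+1},\ldots$ in turn defines an action of $F$ on the rooted binary tree $\{0,1\}^*$. It also assigns to each $w\in F$ and each vertex $u$ a \emph{section} $w_u\in F$. Let $G_i$ be the resulting group of tree automorphisms. If $u$ has level $l$, then an element $w$ of $G_i$ maps the subtree at $u$ to its image in the way that $w_u$ acts in $G_{i+l}$. The group $G_{\omega}$ is $G_0$, generated by $\{a,b,c,d\}$. It is residually finite, since it acts faithfully on the tree.

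\begin{thm}[\cite{Grig}]\label{GrigThm}
If $\omega$ is not eventually constant, then the word growth of $G_{\omega}$ is superpolynomial, and $\log\gamma_{G_{\omega}}(n)=o(n)$.
\end{thm}

A reduced word $w$ has at most $\lceil|w|/2\rceil$ letters from $V$. Each contributes at most one letter to each first-level section, and the letters $a$ contribute none. Therefore
\begin{equation}\label{HalfEqn}
|w_0|,|w_1|\leq\lceil|w|/2\rceil\qquad\text{and}\qquad|w_0|+|w_1|\leq|w|+1.
\end{equation}

For a tree automorphism $g$, let $\chi_l(g)\in\mathbb{Z}/2$ be the parity of the number of vertices of level $l$ at which the section of $g$ exchanges the two children. This defines a homomorphism. Identifying $\langle a\rangle$ with $\mathbb{Z}/2$, we have in $G_i$:
\begin{equation}\label{ParityEqn}
\chi_0(a)=1,\quad\chi_0(v)=0,\quad\chi_l(a)=0,\quad\chi_l(v)=\varepsilon_{i+l-1}(v)\qquad(l\geq1,\ v\in V).
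\end{equation}
If $g$ is a single cycle on level $l$, then it is a single cycle on level $l+1$ if and only if $\chi_l(g)=1$.

\begin{lem}\label{AbLem}
For every $i$, the natural map from $F$ to $M=\langle a\rangle\times V$ factors through $G_i$.
\end{lem}

\begin{proof}
Choose $p,q\geq i$ with $x_p\neq x_q$. Then $(\varepsilon_p,\varepsilon_q)$ is injective on $V$. By (\ref{ParityEqn}), the image of a word in $M$ is determined by its values under $\chi_0$, $\chi_{p-i+1}$ and $\chi_{q-i+1}$. These depend only on its image in $G_i$.
\end{proof}

Write $P_{i,l}$ for the permutation group induced by $G_i$ on level $l$. Recording the action on this level, together with the images in $M$ of the sections there, gives by Lemma \ref{AbLem} a homomorphism
\[
\rho_{i,l}:G_i\to M^{2^l}\rtimes P_{i,l}.
\]

\section{Upper bounds}\label{UBSect}

\subsection{Finite quotients}

\begin{lem}\label{DetectLem}
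No nontrivial element of $G_{\omega}$ of length at most $2^j$ lies in the kernel of $\rho_{0,j}$.
\end{lem}

\begin{proof}
Let $|w|\leq2^j$ and suppose $\rho_{0,j}(w)=1$. By (\ref{HalfEqn}), every section of $w$ at level $j$ has length at most $1$. Each of $a,b,c,d$ is nontrivial in $M$, so these sections are all trivial. Since $w$ also fixes level $j$, it is trivial in $G_{\omega}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{LEFThm}]
Choose $j$ with $2n\leq2^j<4n$. By Lemma \ref{DetectLem}, $\rho_{0,j}$ is injective on $B(n)$. The automorphism group of the binary tree of depth $j$ has order $2^{2^j-1}$. Hence the image of $\rho_{0,j}$ has order at most $8^{2^j}2^{2^j}\leq2^{16n}$.
\end{proof}

Inside a long run, almost all of this quotient is abelian.

\begin{lem}\label{TopLem}
If $k=k(j)$, then $\log|P_{0,j}|\leq2^k(j-k+2)$.
\end{lem}

\begin{proof}
Since $x_k=\cdots=x_j$, the element $x_k$ of $G_k$ fixes level $j-k$ pointwise. Hence $P_{k,j-k}$ is generated by two elements of order at most $2$. Their product is an automorphism of the binary tree of depth $j-k$, so its order divides $2^{j-k}$. Thus $|P_{k,j-k}|\leq2^{j-k+1}$. Finally, $P_{0,j}$ embeds in $(P_{k,j-k})^{2^k}\rtimes P_{0,k}$, and $|P_{0,k}|\leq2^{2^k}$.
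\end{proof}

\subsection{Subgroups avoiding a ball}

\begin{propn}\label{CodeProp}
Let $\rho:\Gamma\to Q$ be an epimorphism to a finite group, whose kernel contains no nontrivial element of $B(n)$. Let $A\vartriangleleft Q$ be an elementary abelian $2$-group. Then there is a subgroup $H$, with $\ker\rho\leq H\leq\Gamma$, such that no conjugate of $H$ meets $B(n)\setminus\{1\}$ and
\[
[\Gamma:H]\leq2\,\gamma_{\Gamma}(n)\,[Q:A]^2.
\]
\end{propn}

\begin{proof}
Let $Y$ be the set of elements of $A$ which are conjugate in $Q$ to an element of $\rho(B(n)\setminus\{1\})$. Then $1\notin Y$. As $A$ is abelian and normal, each of its elements has at most $[Q:A]$ conjugates, so $|Y|\leq\gamma_{\Gamma}(n)[Q:A]$.

Choose $r$ with $\gamma_{\Gamma}(n)[Q:A]<2^r\leq2\gamma_{\Gamma}(n)[Q:A]$. A uniformly random homomorphism $A\to(\mathbb{Z}/2)^r$ kills a given nontrivial element with probability $2^{-r}$. Hence some such homomorphism has kernel $A_0$ disjoint from $Y$. Take $H=\rho^{-1}(A_0)$, which has index at most $2^r[Q:A]$. If a conjugate of some $g\in B(n)\setminus\{1\}$ lay in $H$, its image would lie in $A_0\cap Y$, which is empty.
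\end{proof}

\begin{proof}[Proof of Theorem \ref{SystThm} (i)]
Let $Q$ be the image of $\rho_{0,j}$ and let $A=Q\cap M^{2^j}$, so that $[Q:A]=|P_{0,j}|$. Put $k=k(j)$. By Lemmas \ref{DetectLem} and \ref{TopLem} and Proposition \ref{CodeProp},
\[
\log\Sigma^u_{\Gamma}(2^j)\leq\log\gamma_{\Gamma}(2^j)+1+2^{k+1}(j-k+2)\leq\log\gamma_{\Gamma}(2^j)+5\beta_{\omega}(j).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{LBSect}

\subsection{Commuting systems}

\begin{defn}\label{SystemDefn}
Let $N,r,\ell$ be positive integers. An \emph{$(N,r,\ell)$-system} in $\Gamma$ consists of elements $t_u$ and sets $E_u$ of size $2^r$, for $1\leq u\leq N$, such that:
\begin{itemize}
\item[(i)] $E_u\subseteq B(\ell)$, and $t_u^i\in B(\ell)$ for $1\leq i\leq r$;
\item[(ii)] for $u\neq v$, the sets $E_u\cup\{t_u\}$ and $E_v\cup\{t_v\}$ commute elementwise;
\item[(iii)] $[e(e')^{-1},t_u^i]\neq1$ for all distinct $e,e'\in E_u$ and all $1\leq i\leq r$.
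\end{itemize}
\end{defn}

\begin{propn}\label{SystemProp}
If $\Gamma$ contains an $(N,r,\ell)$-system, then
\[
\mathcal{L}_{\Gamma}(6\ell)\geq2^{Nr}\qquad\text{and}\qquad\Sigma^{\loc}_{\Gamma}(6\ell)\geq(r+1)^{N/2}.
\]
\end{propn}

\begin{proof}
Let $\pi:B(6\ell)\to Q$ be a partial homomorphism to a finite group, and let $L_u=\langle\pi(t_u),\pi(E_u)\rangle$. By (\ref{ProdEqn}) and condition (ii), the groups $L_u$ commute pairwise. By condition (i), $\pi(t_u^i)=\pi(t_u)^i$ for $i\leq r$. Each commutator in (iii) is a product of six elements of $B(\ell)$, so
\begin{equation}\label{CommEqn}
\pi\big([e(e')^{-1},t_u^i]\big)=\big[\pi(e)\pi(e')^{-1},\pi(t_u)^i\big].
\end{equation}

Suppose first that $\pi$ is injective. Then (\ref{CommEqn}) is nontrivial, so the elements of $\pi(E_u)$ induce $2^r$ distinct inner automorphisms of $L_u$. The conjugation action of $L_1\cdots L_N$ on its factors maps it onto $\prod_u\Inn(L_u)$. Hence $|Q|\geq2^{Nr}$.

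Suppose now that $Q=\Sym(X)$, and that $o\in X$ is as in Definition \ref{LocDefn}. We build up the orbit of $o$ in two opposite orders. Put
\[
L_{<u}=L_1\cdots L_{u-1},\qquad L_{>u}=L_{u+1}\cdots L_N.
\]
The group $L_u$ centralises both of these, so it permutes the orbits of each. Let $A_u$ and $B_u$ be the stabilisers in $L_u$ of the orbits $oL_{<u}$ and $oL_{>u}$, respectively. Then
\[
[L_u:A_u]=\frac{|oL_{<u+1}|}{|oL_{<u}|},\qquad[L_u:B_u]=\frac{|oL_{>u-1}|}{|oL_{>u}|}.
\]
Both products telescope, and so
\begin{equation}\label{TeleEqn}
\prod_{u=1}^N[L_u:A_u][L_u:B_u]=|oL_1\cdots L_N|^2\leq|X|^2.
\end{equation}

Let $g\in A_u$ and $h\in B_u$. There exist $p\in L_{<u}$ and $q\in L_{>u}$ such that $gp$ and $hq$ fix $o$. The elements $p$ and $q$ commute with each other and with $L_u$. Therefore $[h,g]=[hq,gp]$ fixes $o$.

If $[L_u:A_u]\leq r$, then $\pi(t_u)^i\in A_u$ for some $1\leq i\leq r$. If $[L_u:B_u]<2^r$, then $\pi(e)\pi(e')^{-1}\in B_u$ for some distinct $e,e'\in E_u$. If both held, the element (\ref{CommEqn}) would fix $o$, contrary to (iii) and the choice of $o$. Hence every factor in (\ref{TeleEqn}) is at least $\min\{r+1,2^r\}=r+1$.
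\end{proof}

\subsection{Short elements with small support}

Fix a letter $x_{-1}\in\{b,c,d\}\setminus\{x_0\}$. For $i\geq0$, define the normal subgroup
\[
K_i=\langle\langle x_{i-1}\rangle\rangle\cap[F,F]\vartriangleleft F.
\]

\begin{lem}\label{LiftLem}
For $0\leq i\leq l$ there is a homomorphism $\lambda_{i,l}:K_l\to K_i$ with the following properties. In $G_i$, the element $\lambda_{i,l}(w)$ acts on the subtree at $1^{l-i}$ as $w$ acts in $G_l$, and it fixes every vertex outside this subtree. Moreover,
\[
|\lambda_{i,l}(w)|+1\leq2^{l-i}(|w|+1).
\]
Also, $G_i$ is transitive on every level of the tree.
\end{lem}

\begin{proof}
By composing, it suffices to treat $l=i+1$. Choose $y\in\{b,c,d\}\setminus\{x_i\}$, taking $y=x_{i-1}$ if $x_{i-1}\neq x_i$. Let $s$ be the endomorphism of $F$ which fixes $V$ pointwise and sends $a$ to $aya$. Since $\psi_i(aya)=(y,a)$, we have
\[
\psi_i(s(w))=(\theta(w),w)\quad(w\in F),
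\]
where $\theta$ is the endomorphism given by $a\mapsto y$ and $v\mapsto\varepsilon_i(v)$. Thus the stabiliser of the first level in $G_i$ surjects onto $G_{i+1}$ by taking the section at $1$. Transitivity follows by induction on the level.

Now let $w\in K_{i+1}$. Since $\theta(x_i)=1$, we have $\psi_i(s(w))=(1,w)$. A reduced word $w$ contains at most $(|w|+1)/2$ letters $a$, so $|s(w)|\leq2|w|+1$.

It remains to check that $s(w)\in K_i$. Certainly $s(w)\in[F,F]$. If $x_{i-1}=x_i$, then $s(w)\in\langle\langle x_{i-1}\rangle\rangle$ because $s$ fixes $x_i$. Otherwise $y=x_{i-1}$. In that case $s(a)$ is trivial modulo $\langle\langle y\rangle\rangle$, so the image of $s$ in $F/\langle\langle y\rangle\rangle$ is abelian. Hence $s([F,F])\subseteq\langle\langle y\rangle\rangle$. We take $\lambda_{i,i+1}$ to be the restriction of $s$.
\end{proof}

At the start of a run, $K_k$ contains a large piece of a lamplighter group.

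\begin{lem}\label{LampLem}
Let $j\geq0$, $k=k(j)$ and $r=\max\{1,2^{j-k-1}\}$. There exist $t\in K_k$ of length $4$, and a set $E\subseteq K_k$ of $2^r$ elements of length at most $20r$, such that
\[
[e(e')^{-1},t^i]\neq1\ \text{ in }G_k\qquad\text{for all distinct }e,e'\in E\text{ and all }1\leq i\leq r.
\]
\end{lem}

\begin{proof}
Put $x=x_k$, $y=x_{k-1}$ and $m=j-k+1$, so that $y\neq x$. Let $z=ay$ and $t=z^2=[a,y]\in K_k$. We have $\varepsilon_k(y)=\cdots=\varepsilon_j(y)=a$. By (\ref{ParityEqn}), the element $z$ of $G_k$ is therefore a single cycle on each level up to $m+1$.

Suppose that $m\leq2$, so $r=1$. Let $w=[a,x_{k+1}]\in K_{k+2}$. In $G_{k+2}$, its first-level sections are products of $x_{k+1}$ and an element of $\langle a\rangle$, and these are nontrivial by Lemma \ref{AbLem}. Hence $e=\lambda_{k,k+2}(w)$ is nontrivial in $G_k$. It has length at most $19$, and it is supported on the subtree at $11$. Since $z$ is a $4$-cycle on level $2$, the element $t$ moves the vertex $11$. So $[e^{\pm1},t]\neq1$, and we take $E=\{1,e\}$.

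Suppose that $m\geq3$, so $r=2^{m-2}\geq2$. Since $\varepsilon_k,\ldots,\varepsilon_j$ all kill $x$, the element $\rho_{k,m}(x)$ lies in $M^{2^m}$ and has a single nontrivial coordinate, equal to $x$. Conjugation by $\rho_{k,m}(z)$ permutes the $2^m$ coordinates of this abelian group cyclically. We may therefore identify the group generated by the elements $\rho_{k,m}(x^{z^i})$ with the additive group of
\[
\mathbb{F}_2[Z]/(Z^{2^m}-1),
\]
in such a way that $x$ corresponds to $1$, and conjugation by $z$ to multiplication by $Z$.

Let $g=[x,t]\in K_k$. It has length at most $10$ and corresponds to $1+Z^2$. For a polynomial $f=\sum_{i<r}f_iZ^i$ with $f_i\in\{0,1\}$, put
\[
e_f=\prod_{i=0}^{r-1}\big(g^{z^i}\big)^{f_i}=g^{f_0}z^{-1}g^{f_1}z^{-1}\cdots z^{-1}g^{f_{r-1}}z^{r-1}\in K_k.
\]
Then $|e_f|\leq14r$. For $f\neq f'$ and $1\leq i\leq r$, the commutator $[e_fe_{f'}^{-1},t^i]$ corresponds to
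\[
(1+Z^{2i})(1+Z^2)(f+f').
\]
This is a nonzero polynomial of degree at most $3r+1<4r=2^m$, so it is nonzero modulo $Z^{2^m}-1$. We take $E$ to be the set of all $e_f$.
\end{proof}

\begin{propn}\label{GrigSystemProp}
With $j,k,r$ as in Lemma \ref{LampLem}, the group $G_{\omega}$ contains a $(2^k,r,23\cdot2^j)$-system.
\end{propn}

\begin{proof}
The Schreier graph of $G_{\omega}$ on level $k$ is connected and has $2^k$ vertices. So for each vertex $u$ of this level there is $h_u$, of length at most $2^k$, sending $1^k$ to $u$. For $w\in K_k$, let $w^{[u]}$ be the image in $G_{\omega}$ of $\lambda_{0,k}(w)^{h_u}$.

By Lemma \ref{LiftLem}, the map $w\mapsto w^{[u]}$ is a homomorphism, and $w^{[u]}=1$ if and only if $w=1$ in $G_k$. The element $w^{[u]}$ is supported on the subtree at $u$, and has length at most $2^k(|w|+3)$.

Set $t_u=t^{[u]}$ and $E_u=\{e^{[u]}:e\in E\}$, with $t$ and $E$ as in Lemma \ref{LampLem}. Condition (iii) of Definition \ref{SystemDefn} follows from that lemma. Condition (ii) holds because the supports are disjoint. Condition (i) holds because $2^k(20r+3)\leq23\cdot2^kr\leq23\cdot2^j$.
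\end{proof}

\begin{proof}[Proof of Theorem \ref{SystThm} (ii) and of the lower bound in Theorem \ref{LEFThm}]
Note that $6\cdot23<2^8$, that $2^kr\geq2^{j-1}$, and that $\log(r+1)\geq(j-k+1)/3$. Propositions \ref{SystemProp} and \ref{GrigSystemProp} therefore give
\[
\log\mathcal{L}_{G_{\omega}}(2^{j+8})\geq2^{j-1},\qquad\log\Sigma^{\loc}_{G_{\omega}}(2^{j+8})\geq\beta_{\omega}(j)/6.
\]
The second inequality and (\ref{ChainEqn}) prove Theorem \ref{SystThm} (ii). For $n\geq256$, choose $j$ with $2^{j+8}\leq n<2^{j+9}$. The first inequality then gives $\log\mathcal{L}_{G_{\omega}}(n)\geq n/1024$.
\end{proof}

\section{Intermediate systolic growth}\label{ExSect}

\begin{proof}[Proof of Corollary \ref{RunsCoroll}]
Write $m(j)=j-k(j)$, so that
\[
\beta_{\omega}(j)/2^j=(m(j)+1)2^{-m(j)}.
\]

(i) If the runs are bounded, this ratio is bounded away from zero. Then Theorem \ref{SystThm} (ii), Theorem \ref{LEFThm} and (\ref{ChainEqn}) give $\Sigma(n)\approx\exp(n)$. If they are unbounded, choose a sequence of $j$ along which $m(j)\to\infty$. By Theorems \ref{SystThm} (i) and \ref{GrigThm}, we have $\log\Sigma(2^j)=o(2^j)$ along it.

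(ii) By the same two theorems, there is $m_0$ such that $\log\Sigma(2^j)<\epsilon2^j$ whenever $j$ is large and $m(j)\geq m_0$. Each run contains at most $m_0$ positions with $m(j)<m_0$, so these positions have density zero.

(iii) Choose $\omega$ with $m(j)\geq2k(j)$ for infinitely many $j$. For large such $j$, the position $j-8$ lies in the same run as $j$. Proposition \ref{GrigSystemProp}, applied to $j-8$, gives a set $E_u\subseteq B(2^j)$ with $\log|E_u|=2^{m(j)-9}$. On the other hand, $\beta_{\omega}(j)\leq2^{m(j)/2}(m(j)+1)$. Thus $\beta_{\omega}(j)=o(\log\gamma_{\Gamma}(2^j))$ along these $j$, and Theorem \ref{SystThm} (i) applies.

(iv) There are infinitely many $j$ with $m(j)=0$, and for these $\beta_{\omega}(j)=2^j$. Now use Theorem \ref{SystThm} (ii).
\end{proof}

To save a power of $n$, we place a periodic block before each long run. Let $\eta=0.8105\ldots$ be the real root of $X^3+X^2+X-2$, and put
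\[
\alpha=\frac{\log2}{\log(2/\eta)}=0.7674\ldots
\]
The next lemma is Bartholdi's estimate \cite{Bart}, applied to a finite block of $\omega$. We include the proof.

\begin{lem}\label{WeightLem}
Let $(y_i)$ be a sequence of period $3$ taking all the values $b,c,d$. Suppose that $x_i=y_i$ for $p\leq i<p+q$, and put $k=p+q$. Then for all $n$,
\[
\log\gamma_{G_{\omega}}(n)\leq50(\eta^qn+2^k).
\]
\end{lem}

\begin{proof}
For $p\leq i\leq k$, assign the weights
\[
\|a\|_i=1-\eta^3,\quad\|y_i\|_i=1-\eta,\quad\|y_{i+1}\|_i=1-\eta^2,\quad\|y_{i+2}\|_i=\eta^3.
\]
They lie between $1/6$ and $1$. Let $\|w\|_i$ be the total weight of the reduced form of $w$. The largest weight on $V$ is the sum of the other two, so $\|\cdot\|_i$ is subadditive on $F$. Using $\eta^3+\eta^2+\eta=2$, one checks for $p\leq i<k$ and each $v\in\{b,c,d\}$ that
\[
\|\varepsilon_i(v)\|_{i+1}+\|v\|_{i+1}=\eta\big(\|a\|_i+\|v\|_i\big).
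\]
In a reduced word, the letters from $V$ outnumber the letters $a$ by at most one. So the sections under $\psi_i$ satisfy
\[
\|w_0\|_{i+1}+\|w_1\|_{i+1}\leq\eta\|w\|_i+1.
\]

Now let $|w|\leq n$. By (\ref{HalfEqn}), its sections at level $p$ have total length at most $n+2^p$. Applying the last inequality at $q$ further levels, its sections at level $k$ have total weight at most $\eta^q(n+2^p)+2^k$. Their total length is therefore at most $\ell=6\eta^qn+12\cdot2^k$.

The list of these sections can be written as a string of length at most $\ell+2^k$ in five symbols, one of which is a separator. The image of $w$ in $G_{\omega}$ is determined by this list and by its action on level $k$. Hence $\gamma_{G_{\omega}}(n)\leq2^{2^k}5^{\ell+2^k+1}$, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We construct $\omega$ in stages. Suppose that a prefix of length $p$ has been chosen. Append $q$ letters of a sequence $(y_i)$ as in Lemma \ref{WeightLem}, where $q$ is large, and put $k=p+q$. Then append $m+1$ copies of a letter different from $x_{k-1}$, where $m=\lceil q\log(1/\eta)\rceil$.

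Let $j=k+m$ and $n=2^j$. However $\omega$ is continued, we have $k(j)=k$ and $\eta^qn\leq2^{k+1}$. Theorem \ref{SystThm} (i) and Lemma \ref{WeightLem} give
\[
\log\Sigma^u_{G_{\omega}}(n)\leq150\cdot2^k+5\cdot2^k(m+1).
\]
Since $n\geq2^p(2/\eta)^q$, the right-hand side is at most $n^{\alpha+o(1)}$ as $q\to\infty$ with $p$ fixed. We choose $q\geq3$ so large that it is at most $n^{0.768}$, and pass to the next stage.

The resulting sequence is not eventually constant. So $\Gamma=G_{\omega}$ has superpolynomial word growth by Theorem \ref{GrigThm}. By (\ref{ChainEqn}), its systolic growth is not polynomially bounded.
\end{proof}

\section{Wreath products}\label{WPSect}

Write the elements of $\Delta\wr\Gamma$ as pairs $(f,g)$, where $f:\Gamma\to\Delta$ has finite support, with multiplication
\[
(f,g)(f',g')=\big(h\mapsto f(h)f'(hg),\ gg'\big).
\]
We generate this group by the generators of $\Gamma$, together with those of the copy of $\Delta$ at the identity. If $(f,g)$ has length at most $n$, then $g$ and the support of $f$ lie in $B_{\Gamma}(n)$, and $f$ takes its values in $B_{\Delta}(n)$.

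The upper bound of \cite{ArzChe}, recalled in \cite{Brad} Section 3, places a lamp at every element of a finite model of $\Gamma$. It is enough to place one at every point of a finite action.

\begin{propn}\label{WPUBProp}
Let $\Delta$ be a finitely generated LEF group. Suppose that $\Gamma$ acts on a finite set $X$ through a finite quotient $Q$, and that some point $o\in X$ is fixed by no nontrivial element of $B_{\Gamma}(4n)$. Then
\[
\mathcal{L}_{\Delta\wr\Gamma}(n)\leq\mathcal{L}_{\Delta}(n)^{|X|}\,|Q|.
\]
\end{propn}

\begin{proof}
Let $\phi:B_{\Delta}(n)\to P$ be a local embedding into a group of least order. The map $h\mapsto oh$ is injective on $B_{\Gamma}(2n)$. For $(f,g)$ of length at most $n$, define $\bar f:X\to P$ by $\bar f(oh)=\phi(f(h))$ for $h\in B_{\Gamma}(2n)$, and $\bar f=1$ elsewhere. Let $\bar g$ be the image of $g$ in $Q$. The map $(f,g)\mapsto(\bar f,\bar g)\in P^X\rtimes Q$ is injective.

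Suppose that $(f,g)$, $(f',g')$ and their product all have length at most $n$. The function $h\mapsto f'(hg)$ is supported in $B_{\Gamma}(2n)$. Its transfer to $X$ by the same rule is $y\mapsto\bar f'(y\bar g)$. For every $h$, the three elements $f(h)$, $f'(hg)$ and $f(h)f'(hg)$ lie in $B_{\Delta}(n)$, so $\phi$ respects this product. Hence our map is a partial homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WPThm}]
Write the elements of $\mathbb{H}$ as triples $(p,q,s)$, with
\[
(p,q,s)(p',q',s')=(p+p',\,q+q',\,s+s'+pq'),
\]
and use the generators $(1,0,0)$ and $(0,1,0)$. It is standard that $\gamma_{\mathbb{H}}(n)\approx n^4$. An element of length at most $\ell$ has $|p|,|q|\leq\ell$ and $|s|\leq\ell^2$.

For the upper bounds, let $m=4n+1$. The subgroup $m\mathbb{Z}\times m\mathbb{Z}\times m^2\mathbb{Z}$ has index $m^4$ and contains no nontrivial element of $B(4n)$. It contains the kernel of reduction modulo $m^2$, which has index $m^6$. Proposition \ref{WPUBProp} gives
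\[
\mathcal{L}_{\Delta\wr\mathbb{H}}(n)\leq\mathcal{L}_{\Delta}(n)^{m^4}m^6.
\]
For finite $\Delta$ this is $\preceq\exp(n^4)$. Since $F_2$ is linear over $\mathbb{Z}$, we have $\mathcal{L}_{F_2}(n)\preceq\exp(n)$ (\cite{Brad} Section 2.4). So for $\Delta=F_2$ it is $\preceq\exp(n^5)$.

For the lower bounds, we use the pairwise commuting copies of $\Delta$ at the points of $B_{\mathbb{H}}(n)$. Moving an element of $\Delta$ into one of these copies adds at most $2n$ to its length.

If $\Delta$ is finite and nonabelian, choose noncommuting elements $e,t\in\Delta$ and put $E=\{1,e\}$. The copies of $E$ and $t$ form a $(\gamma_{\mathbb{H}}(n),1,2n+|\Delta|)$-system.

If $\Delta=F_2$, let $t$ be a free generator and let $E$ be the set of positive words of length $n$. For distinct $e,e'\in E$, the element $e(e')^{-1}$ is nontrivial and has total exponent sum zero. It is therefore not in $\langle t\rangle$, which is the centraliser of every nontrivial power of $t$. The copies of $E$ and $t$ form a $(\gamma_{\mathbb{H}}(n),n,3n)$-system.

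In both cases Proposition \ref{SystemProp} gives the matching lower bound.
\end{proof}

\section{Further Questions}

The systolic growth of $G_{\omega}$ returns to exponential size wherever a new run begins. The exceptional scales can be made as sparse as we like, but in this family they cannot be removed.

\begin{qu}
Is there a finitely generated group, not virtually nilpotent, with $\log\Sigma_{\Gamma}(n)=o(n)$?
\end{qu}

By Proposition \ref{SystemProp}, every $(N,1,\ell)$-system in such a group has $N=o(\ell)$.

Bradford's Question 7.3 remains open. The lower bound in Theorem \ref{LEFThm} is uniform in $\omega$, although the groups have subexponential word growth. This suggests the following preliminary question.

\begin{qu}
For each $\epsilon>0$, is there a group $\Gamma$, not virtually nilpotent, with a finite generating set for which $\liminf_n n^{-1}\log\mathcal{L}_{\Gamma}(n)<\epsilon$?
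\end{qu}

\end{document}
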